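\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\flux}{\operatorname{fl}}

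\begin{document}

\title[Rotating Einstein--aether black holes]{Rotating black holes with non-Killing horizons in Einstein--aether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stationary, asymptotically flat, slowly rotating black hole solutions of the Einstein--aether equations for an open cone of weak couplings. They are smooth across the horizons of all three wave modes of the theory. We prove that their event horizons are not Killing horizons, so Hawking's rigidity theorem fails in this theory. Both statements had been observed numerically. Existence follows from red-shift estimates for a symmetric system of mixed type, and the failure of rigidity from a maximum principle at second order in the spin.
\end{abstract}

\maketitle

\section{Introduction}

We study stationary black holes in Einstein--aether theory \cite{JM01}, in which a metric $g$ of signature $(-,+,+,+)$ is coupled to a unit timelike 1-form $u$, the \emph{aether}. Let $\Theta,\sigma,\omega,\sfa$ be the expansion, shear, twist and acceleration of $u$. In the parametrization of \cite{Jac14}, the field equations are the Euler--Lagrange equations of
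\begin{equation}\label{EqAction}
 \int\Bigl(R_g-\tfrac13c_\theta\Theta^2-c_\sigma|\sigma|^2-c_\omega|\omega|^2+c_a|\sfa|^2\Bigr)\,|dg|
\end{equation}
under the constraint $|u|^2=-1$. The theory has wave modes of spin $0$, $1$ and $2$, whose speeds relative to the aether are given by \cite{JM04}
\[
 s_0^2=\frac{(c_\theta+2c_\sigma)(2-c_a)}{3c_a(1-c_\sigma)(2+c_\theta)},\qquad
 s_1^2=\frac{c_\sigma+c_\omega(1-c_\sigma)}{2c_a(1-c_\sigma)},\qquad
 s_2^2=\frac1{1-c_\sigma}.
\]
The mode of spin $j$ follows the null cones of $g^{(j)}=g+(1-s_j^2)u\otimes u$. A black hole therefore has several horizons, and one asks for solutions which are smooth across all of them. For a rotating black hole, this is a nonlinear system of PDE which changes type along several unknown surfaces.

Static black holes were computed by Eling and Jacobson \cite{EJ}; see also \cite{BJS,BS}, and \cite{BBM} for exact solutions with $s_0=0$ or $s_0=\infty$. Barausse, Sotiriou and Vega \cite{BSV} treated rotation to first order in the spin, and \cite{KKS} treats motion to first order in the velocity. Adam, Figueras, Jacobson and Wiseman \cite{AFJW} constructed rotating solutions numerically, and discovered that their horizons are not Killing horizons. Exact rotating solutions are available for degenerate couplings: when $c_a=c_\sigma=0$, a maximal foliation of a vacuum spacetime gives a solution \cite[\S3.1]{AFJW}, and Franzin, Liberati and Mazza \cite{FLM} found explicit aethers on Kerr when $c_a=c_\sigma=c_\omega=0$. To our knowledge, there has been no existence proof for rotating black holes for any couplings with finite, non-zero speeds.

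We give such a proof, and we confirm the discovery of \cite{AFJW}. Let $g_a$ be the Kerr metric with specific angular momentum $a$ and mass $M_a=(1+a^2)/2$, so that its event horizon is at $r=1$. Let $\underline g$ be the Minkowski metric, and write $S^m$ for symbols of order $m$; see \S\ref{SubsecSetup}. Our main result is:

\begin{thm}\label{ThmMain}
There exist $\delta>0$ and $r_-\in(0,1)$ such that the following holds whenever
\begin{equation}\label{EqCone}
 0<c_a<\delta,\qquad |c_\sigma|+|c_\omega-2c_a|+|c_\theta-3c_a|<\delta c_a,\qquad |a|<\delta.
\end{equation}
\begin{enumerate}
\item The Einstein--aether equations have a smooth, stationary, axisymmetric solution $(g,u)$ on $\R_t\times[r_-,\infty)_r\times\Sph^2$, depending smoothly on $a$, with $g-\underline g\in S^{-1}$ and $u+dt\in S^{-1}$. One has $g-g_a=O(c_a)$ in $S^{-3/4}$, and the Komar angular momentum of the sphere $\{t=0,\,r=1\}$ is $aM_a(1+O(c_a))$.
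\item For each of $g,g^{(0)},g^{(1)},g^{(2)}$, the hypersurface $r=r_-$ is spacelike and has a neighborhood inside the black hole region. Thus $(g,u)$ is smooth across all four event horizons.
\item If $a\neq0$, the event horizon of $g$ is not a Killing horizon. The same is true for each $g^{(j)}$ with $s_j\geq1$.
\end{enumerate}
\end{thm}

Here, the black hole region consists of the points from which no future causal curve reaches arbitrarily large $r$, and the event horizon is its boundary. In part (3) we allow any Killing vector field defined near the horizon. We show in fact that the Ricci tensor is positive on $\pa_t$ at the points of the axis where $\pa_t$ is null.

The couplings \eqref{EqCone} form an open subset of $\R^4$. It contains couplings with $c_\sigma=0$, $s_0=1$, $s_1\geq1$ and $c_a$ arbitrarily small, which satisfy the observational bounds reviewed in \cite{AFJW,KKS}. The condition $s_j\geq1$ in part (3) is one of these bounds. The theorem is perturbative: it does not cover rapid rotation, or the large values of $c_\omega$ explored in \cite{AFJW}, and we do not address dynamical stability.

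In general relativity, the event horizon of a stationary black hole is a Killing horizon under the hypotheses of Hawking's theorem \cite{Haw}. Constructions of black holes with matter, such as \cite{CSR}, accordingly pose boundary conditions on a Killing horizon; part (3) shows that this cannot produce the present solutions. Non-Killing horizons have also been found numerically in anti-de Sitter gravity \cite{FW,FMS}, and for explicit transforms of the Kerr metric in scalar-tensor and Ho\v rava gravity \cite{ABCH,DP}.

\subsection{Geometric setup}\label{SubsecSetup}

Let $X=[r_-,\infty)\times\Sph^2\subset\R^3$ with $r_-=e^{-d}$, where $d>0$ is fixed in Lemma~\ref{LemmaStatic}. With polar coordinates $(\vt,\varphi)$ on $\Sph^2$, put
\begin{gather*}
 v=t+r,\qquad x=1/r,\qquad y=\log r,\qquad f=1-x,\qquad \mu=r^2f,\\
 S=\sin\vt,\qquad C=\cos\vt,\qquad \rho^2=r^2+a^2C^2,\qquad \mu_a=(r-1)(r-a^2).
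\end{gather*}
On $\R_t\times X$, the Kerr metric is
\[
 g_a=-\frac{\mu_a}{\rho^2}(dv-aS^2d\varphi)^2+2(dv-aS^2d\varphi)\,dr+\rho^2d\vt^2+\frac{S^2}{\rho^2}\bigl((r^2+a^2)d\varphi-a\,dv\bigr)^2.
\]
All tensors below are stationary, and we identify them with their Cartesian components. All function spaces consist of \emph{even} tensors, meaning those invariant under the antipodal map of $X$.

Let $V_0=\pa_y$, and let $V_1,V_2,V_3$ be the rotation vector fields, so $\Delta=V_1^2+V_2^2+V_3^2$ is the Laplacian of $\Sph^2$. We write $\phi\in S^m$ if $V^\alpha\phi=O(r^m)$ for all $\alpha$. The weighted Sobolev space $H^k$ is defined by
\[
 \|\phi\|_k^2=\sum_{|\alpha|\leq k}\int_X|r^{3/4}V^\alpha\phi|^2\,dy\,d\Omega,
\]
with no boundary condition at $r_-$. Thus $S^{-1}\subset H^\infty\subset S^{-3/4}$. A prime on a function of $r$ denotes its derivative.

\subsection{Strategy of the proof}

We do not try to locate the horizons. Following Vasy \cite{Vasy}, and as in the numerical work \cite{FW,AFJW}, we use a domain which extends past them and ends at a spacelike hypersurface. Regularity takes the place of boundary conditions, and it is provided by the red-shift effect \cite{DR}.

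We perturb around a limit in which the aether decouples and all speeds equal $1$. In \S\ref{SecSchw} we construct the limiting aether on Schwarzschild space and show that it is non-degenerate. The perturbation is of the same order as the operator and splits a multiple characteristic, so it cannot be treated as a small error. Red-shift estimates do survive perturbations which are symmetric for a positive definite inner product, but the inner product supplied by the Einstein--Hilbert action is indefinite. (See \cite{PR} for the resulting failure of harmonic gauge in other theories, and \cite{SBP} for a first order hyperbolic formulation of the present one.) In \S\ref{SecExist} we find a gauge and a positive inner product which make the equations symmetric. We solve them modulo a four-dimensional obstruction, and then use Noether's identities to show that the obstruction vanishes.

The horizon ceases to be Killing only at order $a^2$, and the background aether is not explicit. In \S\ref{SecHorizon} we show that the quadrupole part of the aether solves a cooperative system of ODE, which determines the signs we need. Appendix~\ref{SecApp} contains the linear estimates.

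\section{Schwarzschild space}\label{SecSchw}

\subsection{Fredholm analysis}

On stationary functions, $r^2\Box_{g_0}$ equals
\[
 \Box_0=\pa_r\mu\pa_r+\Delta=fV_0^2+V_0+\Delta.
\]
Let $\cX^{k+1}=\{\phi\in H^{k+1}\colon\Box_0\phi\in H^k\}$, with the graph norm. We use three results of H\"afner, Hintz and Vasy \cite[Theorems~6.1 and 7.1, Proposition~9.1]{HHV}; their weight is $\ell=-3/4$ here.
\begin{enumerate}
\item[(S0)] $\Box_0\colon\cX^{k+1}\to H^k$ is invertible for $k\geq1$.
\item[(S1)] The kernel of $\Box_{g_0}$ on 1-forms in $H^\infty$ is spanned by $r^{-1}dt$.
\item[(S2)] The kernel of the Lichnerowicz wave operator $L$ of $g_0$ on even symmetric 2-tensors in $H^\infty$ has dimension $4$.
\end{enumerate}
In (S2), the full kernel has components of scalar type $l=0$, vector type $l=1$ and scalar type $l=1$, of dimensions $1,3,3$. The last component is odd.

A \emph{model operator} is a system $P_0=\Box_0+R$, where $R$ is of first order in the $V_i$, with coefficients in $S^{-1}$ which are defined for $y\geq-2d$. An operator
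\[
 Q=B^{ij}V_iV_j+B^iV_i+B
\]
with real matrix coefficients in $S^0$ is \emph{admissible} if $(B^{ij})^T=B^{ji}$. Both are assumed to preserve evenness. Let $|Q|_k$ be the supremum, over cylinders of unit length in $y$, of the unweighted Sobolev norms of order $k$ of the coefficients. Put $Y=\{-d\leq y\leq3d\}$ and $[\phi]_k=\|VV_0^k\phi\|_{L^2(Y)}$, where $V=(V_0,\dots,V_3)$.

\begin{prop}\label{PropLinear}
Let $P_0$ be a model operator and $Z$ a vector space of dimension $m$. Let $R_-\colon Z\to H^\infty$ and $R_+\colon H^2\oplus Z\to\R^m$ be continuous and linear. With $P=P_0+Q$, set
\[
 \cP_Q(\phi,z)=\bigl(P\phi+R_-z,\ R_+(\phi,z)\bigr).
\]
Suppose $\cP_0$ is injective on $H^\infty\oplus Z$. Then there exist $k_0\geq5$ and $\delta_0>0$ such that for admissible $Q$ with $|Q|_{k_0}\leq\delta_0$, the map $\cP_Q\colon H^\infty\oplus Z\to H^\infty\oplus\R^m$ is bijective. For all $k\geq k_0$,
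\begin{align}
 \|\phi\|_{k+1}+|z|&\leq C_k\|\cP_Q(\phi,z)\|_k,\label{EqEst0}\\
 [\phi]_k&\leq\|V_0^kP\phi\|_{L^2(Y)}+C_k\bigl(\|P\phi\|_{k-1}+\|\phi\|_k\bigr),\label{EqEst1}\\
 \|\phi\|_{k+1}&\leq C_k\bigl([\phi]_k+\|P\phi\|_{k-1}+\|\phi\|_k\bigr),\label{EqEst2}
\end{align}
where $C_k$ depends on $Q$ only through an upper bound for $|Q|_k$.
\end{prop}

We prove this in Appendix~\ref{SecApp}. Neither $\delta_0$ nor the leading constant in \eqref{EqEst1} depends on $k$, which is what will give smooth solutions.

\subsection{The static aether}

In the decoupled limit, the aether equation on a Ricci-flat background is
\begin{equation}\label{EqTest}
 \Box u=\lambda u,\qquad\lambda=|\nabla u|^2.
\end{equation}
This is the Euler--Lagrange equation of $\int|\nabla u|^2$ for unit timelike $u$. On Schwarzschild space, consider the orthonormal pair
\[
 u_0=-N\,dv+e^\alpha dr,\qquad\sfn=\beta\,dv+e^\alpha dr,
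\]
where $\alpha=\alpha(r)$, $N=\frac12(e^{-\alpha}+fe^\alpha)$ and $\beta=\frac12(e^{-\alpha}-fe^\alpha)$. In $r>1$, the rapidity of $u_0$ relative to static observers is $\psi=\alpha+\frac12\log f$, and $N=\sqrt f\cosh\psi$, $\beta=-\sqrt f\sinh\psi$. Define
\[
 I=\mu\psi'=\mu\alpha'+\tfrac12,\qquad\nu=\frac{I^2-1/4}{\mu}=\alpha'\bigl(I+\tfrac12\bigr),\qquad\Lambda=2\beta^2+\nu.
\]
Then $r^2|\nabla u_0|^2=\mu\psi'^2+2f\sinh^2\psi-(4\mu)^{-1}=\Lambda$, and \eqref{EqTest} becomes
\begin{equation}\label{EqStatic}
 I'=-2N\beta,\qquad\text{that is,}\qquad(\mu\alpha')'=\tfrac12(f^2e^{2\alpha}-e^{-2\alpha}).
\end{equation}
The reduction is an identity between analytic expressions in $r,\alpha,\alpha',\alpha''$, so it holds in $r\leq1$ as well. An equivalent ODE was integrated numerically in \cite{BS}.

\begin{lemma}\label{LemmaStatic}
For some $d>0$, equation \eqref{EqStatic} has a smooth solution in $r\geq e^{-2d}$ such that $\psi\in S^{-2}$ near infinity, and such that in $r\geq1$,
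\begin{enumerate}
\item $0<N\leq1-\frac x4$, \ $N(1)\geq\frac14$, \ $0<\beta\leq\frac{x^2}2$, \ $0<I\leq x$, \ $\nu\geq-\frac x2$;
\item $-\frac12\leq\Lambda\leq0$;
\item $1<(rN)'\leq\frac{41}{32}$, \ $(r^2\beta)'\geq0$, \ $I\geq r\beta(1+N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A=e^{2\alpha}$, the equation reads
\[
 \mathcal D(A):=x^2\pa_x\bigl((1-x)A_x/A\bigr)-(1-x)^2A+A^{-1}=0.
\]
One computes $\mathcal D(1/f)=0$, and for $0\leq x\leq1$,
\begin{gather*}
 \mathcal D(1+x)=\frac{x^3(1-x)(2+x)}{(1+x)^2}\geq0,\\
 (1+x)\mathcal D(2+2x)\leq\tfrac12-x^2-2(1-x^2)^2<0.
\end{gather*}
The right side of the equation for $\alpha$ is increasing in $\alpha$, so the comparison principle applies. Solve the Dirichlet problem on $[1+1/n,n]$ with boundary values $A=1+x$, and pass to a subsequential limit. This gives a solution in $r>1$ with
\begin{equation}\label{EqBarrier}
 1+x\leq e^{2\alpha}\leq\min(2+2x,\,1/f).
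\end{equation}
Thus $1-x^2\leq e^{2\psi}\leq1$, and $(\mu\psi')'=f\sinh2\psi$ gives $\psi\in S^{-2}$ by interpolation and differentiation.

Let $G(r,\alpha)=\frac12(f^2e^{2\alpha}-e^{-2\alpha})$. The function $\mu\alpha'$ has a limit at $r=1$, and the limit is zero since $\alpha$ is bounded. Hence
\[
 \alpha'(r)=\frac1r\int_0^1G(r_\tau,\alpha(r_\tau))\,d\tau,\qquad r_\tau=1+\tau(r-1).
\]
Given $\alpha(1)$, Picard iteration solves this equation uniquely on both sides of $r=1$, and the solution is smooth by induction. This gives the extension.

By \eqref{EqBarrier}, we have $N+\beta=e^{-\alpha}\leq(1+x)^{-1/2}\leq1-x/4$ and $N(1)\geq\frac14$, as well as $0\leq\beta\leq x^2/2$ and $\beta\leq x^2N$. A zero of $\beta$ would be a double zero of $\psi\leq0$, forcing $\psi\equiv0$; so $\beta>0$. Therefore $I=\int_r^\infty2N\beta$ decreases from $\frac12$ to $0$, and $I\leq x$. Since $2N\beta\leq\frac12(N+\beta)^2\leq\frac12$, we get $0\geq\mu\alpha'\geq-(r-1)/2$. Hence $\nu\geq\alpha'\geq-x/2$. This proves (1) and the lower bound in (2).

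Next, the definitions give $\mu N'=N/2-\beta I$ and $\mu\beta'=\beta/2-NI$. With \eqref{EqStatic}, these imply
\begin{equation}\label{EqIdent}
\begin{gathered}
 (\mu\Lambda)'=4\beta(r\beta-2NI),\\
 fr(rN)''=\Lambda N,\qquad\mu\bigl(r^{-2}(r^2\beta)'\bigr)'=\Lambda\beta.
\end{gathered}
\end{equation}
The function $\mu\Lambda=2\mu\beta^2+I^2-\frac14$ vanishes at $r=1$ and tends to $-\frac14$ at infinity. At a critical point in $r>1$ we have $I=r\beta/(2N)\leq x/2$, so there
\[
 \mu\Lambda\leq\tfrac12(1-x)x^2+\tfrac14(x^2-1)=-\tfrac14(1-x)^2(1+2x)<0.
\]
Thus $\Lambda<0$ throughout $r>1$.

By \eqref{EqIdent}, the function $(rN)'$ decreases strictly to $1$, and $r^{-2}(r^2\beta)'$ decreases to $0$. At $r=1$ we have $\alpha'=-\frac12e^{-2\alpha}$, so $(rN)'=\cosh\alpha+\frac14e^{-3\alpha}$. This is convex in $\alpha$, and at most $\frac{41}{32}$ for $\sqrt2\leq e^\alpha\leq2$. Finally, $I-r\beta(1+N)$ tends to $0$ at infinity, and its derivative is
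\[
 \beta\bigl(1-(rN)'\bigr)-x(1+N)(r^2\beta)'\leq0.\qedhere
\]
\end{proof}

\subsection{The linearized aether equation}

Let $D$ be the connection induced on $u_0^\perp$. The linearization of \eqref{EqTest} at $u_0$ is
\[
 \sfJ b=D^iD_ib-|\nabla u_0|^2b+(b\cdot\nabla^iu_0)\nabla_iu_0,\qquad b\perp u_0.
\]
Write $b=b_1\sfn+b^T$, and use orthonormal components to identify $b^T$ with a vector field on the unit sphere. The frame consisting of $\sfn$ and an orthonormal frame of the spheres is $D$-parallel in the $(v,r)$ directions. For $e$ tangent to the spheres, $D_e\sfn=xNe$ and $\nabla_eu_0=-x\beta e$. The two components of $-r^2\sfJ b$ are therefore
\begin{equation}\label{EqJacobi}
\begin{gathered}
 -\pa_r\mu\pa_rb_1-\Delta b_1+2(N^2+\beta^2)b_1+2N\dv_Sb^T,\\
 -\pa_r\mu\pa_rb^T-\Delta_Sb^T+(N^2+\beta^2+\nu)b^T-2N\nabla_Sb_1.
\end{gathered}
\end{equation}
Here $\Delta_S$ is the rough Laplacian of $\Sph^2$, which equals $1-l(l+1)$ on vector harmonics of degree $l$.

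\begin{lemma}\label{LemmaJacobi}
If $b\in S^{-3/4}$ is even and $\sfJ b=0$, then $b=0$. This holds on $X$ and on $\{r\geq1\}$.
\end{lemma}

\begin{proof}
Pair \eqref{EqJacobi} with $b$ and integrate over $r\geq1$ against $dr\,d\Omega$. The boundary terms vanish, so the integral of
\[
 \mu|\pa_rb|^2+|\nabla_Sb_1-Nb^T|^2+|\nabla_Sb^T+Nb_1\operatorname{id}|^2+2\beta^2b_1^2+(\beta^2+\nu)|b^T|^2
\]
is zero. The third term is at least $|\nabla_Sb^T|^2-\frac12(\dv_Sb^T)^2$. On $\Sph^2$, this form has eigenvalue $l(l+1)-1$ on coexact fields and $\frac12l(l+1)-1$ on gradients. Gradients of degree $1$ are odd, so all relevant eigenvalues are at least $1$. Since $\nu\geq-\frac12$ and $\beta>0$, we obtain $b=0$ in $r\geq1$. In $r<1$, each spherical harmonic component solves an ODE system with a regular singular point at $r=1$ and vanishes there to infinite order. It therefore vanishes identically.
\end{proof}

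\subsection{Fluxes}

For a 1-form $W$, put $(\cK W)_{ij}=\nabla_{(i}W_{j)}-\frac12g_{ij}\dv W$. Then $2\dv\cK W=\Box W+\Ric(W)$. For a symmetric 2-tensor $z$ on Schwarzschild space, define the four fluxes
\[
 \flux_K(z)=\int_{r=2}z(\nabla r,K)\,r^2d\Omega,\qquad K=\pa_t,V_1,V_2,V_3.
\]
Such fluxes are the known obstructions for the stationary linearized Einstein equation, cf.\ \cite[\S9]{HinGlue}. Let $Z$ be the $O(3)$-invariant space spanned by
\[
 z_0=r^{-3}dv^2,\qquad z_j=r^{-4}\,dv\otimes_sV_j^\flat,\quad j=1,2,3.
\]

\begin{lemma}\label{LemmaFlux}
Let $W\in H^\infty$ and $z\in Z$. If $\cK W+z$ has vanishing divergence and fluxes with respect to $g_0$, then $W=0$ and $z=0$.
\end{lemma}

\begin{proof}
We have $(\dv z_0)(\pa_t)=\dv(r^{-3}\nabla v)=-r^{-4}$. For $j,l\geq1$, the current $z_j(\cdot,V_l)=\frac12\langle V_j,V_l\rangle_{\Sph^2}\,r^{-2}dv$ is conserved. Since $\dv z_j$ is of vector type and degree $1$, it follows that $\dv z_j=0$. Also $\flux_{\pa_t}(z_j)=0$ and $\flux_{V_l}(z_j)=\frac{4\pi}3\delta_{jl}$. For spherically symmetric $W$, with $W_t=W(\pa_t)$, one computes
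\[
 2(\cK W)(\nabla r,\pa_t)=fW_t'-f'W_t,\qquad2(\dv\cK W)(\pa_t)=r^{-2}f\,(r^2W_t')'.
\]
Now average $\dv(\cK W+z)=0$ over $O(3)$ and evaluate on $\pa_t$ at $r=1$. This shows that $z$ has no $z_0$ component. Hence $\Box W=0$, and $W$ is a multiple of $r^{-1}dt$ by (S1). Since $\flux_{\pa_t}(\cK(r^{-1}dt))=-2\pi$, we get $W=0$. The remaining fluxes give $z=0$.
\end{proof}

\section{Construction of the rotating solutions}\label{SecExist}

Until \S\ref{SubsecProof} we take $c_\sigma=0$, and we write
\begin{equation}\label{EqParam}
 c_\omega=2\eps^2,\qquad c_a=\eps^2(1+p),\qquad c:=\tfrac13c_\theta=\eps^2(1+q).
\end{equation}
The parameter $\fp=(a,\eps,p,q)$ ranges over a small ball in $\R^4$.

\subsection{Field equations and Noether identities}

Let $F=du$, so that $\sfa=\iota_uF$ and $F_{ij}F^{ij}=4|\omega|^2-2|\sfa|^2$. With a multiplier $\lambda$, the Lagrangian is
\[
 R_g-\eps^2\bigl(\tfrac12F_{ij}F^{ij}+(1+q)\Theta^2-p|\sfa|^2+\lambda(|u|^2+1)\bigr).
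\]
At a pair with $|u|^2=-1$, the first variation of the action is the integral of $E_{ij}\,\delta g^{ij}+2\eps^2\cE^j\,\delta u_j$. Here $E=\Ein(g)-\eps^2T$ and $\cE=\cA-\lambda u$, where
\begin{align*}
 \cA^j&=\nabla_i\bigl(F^{ij}-2p\,u^{[i}\sfa^{j]}\bigr)+(1+q)\nabla^j\Theta+pF^{jl}\sfa_l,\\
 T_{ij}&=\lambda u_iu_j+(1+q)\bigl(-2u_{(i}\nabla_{j)}\Theta+g_{ij}(u^l\nabla_l\Theta+\tfrac12\Theta^2)\bigr)\\
 &\quad+F_{il}F_j{}^l-\tfrac14g_{ij}F_{lm}F^{lm}-p\bigl(\sfa_i\sfa_j+2u_{(i}F_{j)l}\sfa^l-\tfrac12g_{ij}|\sfa|^2\bigr).
\end{align*}
The field equations are $E=0$, $\cE=0$.

Two identities hold for all $(g,u,\lambda)$ with $|u|^2=-1$. Diffeomorphism invariance gives
\begin{equation}\label{EqNoether1}
 \nabla^iE_{ij}+\eps^2F_{jl}\cE^l-\eps^2u_j\dv\cE=0.
\end{equation}
Next, let $K$ be $\pa_t$ or a rotation vector field, and suppose it preserves $(g,u)$. The flow of $\chi(r)K$ then preserves the Lagrangian density. It generates the stationary variations $\delta g^{-1}=-2\chi'\,\nabla r\otimes_sK$ and $\delta u=\chi'u(K)\,dr$. Integrating the first variation over $X$, with $\chi'$ an arbitrary test function, gives
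\begin{equation}\label{EqNoether2}
 \int_{r=2}\bigl(E(\nabla r,K)-\eps^2u(K)\,\cE(dr)\bigr)\sqrt{|\det g|}\,d\vt\,d\varphi=0.
\end{equation}

\subsection{A symmetric gauge-fixed system}

Let $\omega^1,\omega^2,\omega^3$ be the coordinate functions on $\Sph^2\subset\R^3$. The 1-forms $u_0$ and $\omega^l\sfn+r\,d\omega^l$ form an orthonormal coframe for $g_0$ which is constant modulo $S^{-1}$. We use it to trivialize all bundles. Our unknown is $\phi=(h,b)$, with $h$ a symmetric 2-tensor and $b\perp u_0$, and we set
\[
 g=g_a+\eps h,\qquad u=\frac{u_0+b}{\sqrt{-g^{-1}(u_0+b,u_0+b)}}.
\]
Let $\mathring\nabla$ be the connection of $g_a$, and let $\Upsilon_i=g_{ij}g^{lm}(\Gamma(g)-\Gamma(g_a))^j_{lm}$ be the DeTurck 1-form \cite{DeT}. We use the modified gauge 1-form
\[
 W=\Upsilon+2c\,\Theta u,\qquad\text{and put}\qquad w=\frac{W(u)}{1+2c}.
\]
Since $\Theta=g^{ij}\mathring\nabla_iu_j-\Upsilon(u)$, we have $\Theta+w=(1+2c)^{-1}g^{ij}\mathring\nabla_iu_j$. Thus
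\[
 \tilde\cA=\cA+(1+q)\nabla w,
\]
as an expression in $g$ and the 1-form $u$, has no second derivatives of $g$. We choose $\lambda=-u(\tilde\cA)$ and define, with a bar denoting trace reversal,
\[
 \cF_1=-2\eps^{-1}\,\overline{(E-\cK W)},\qquad\cF_2=\tilde\cA-\lambda u\in u^\perp.
\]
The term $2c\,\cK(\Theta u)$ in $\cK W$ cancels the derivatives of $\Theta$ in $E$. Therefore
\begin{equation}\label{EqF1}
 \cF_1=-2\eps^{-1}\bigl(\Ric(g)-\nabla_{(i}\Upsilon_{j)}\bigr)+2\eps\lambda\,\sfm+\eps\,\mathsf Q(\nabla u,\nabla u),
\end{equation}
where $\sfm=u\otimes u+\frac12g$ and $\mathsf Q$ is a quadratic form. The expression in parentheses vanishes at $g=g_a$, so $\cF_1$ is smooth across $\eps=0$. The first term of \eqref{EqF1} has principal part $\Box_gh$.

Let $h^\circ=h-2h(u,u)\sfm$, and define a positive definite inner product by
\[
 \langle h,h'\rangle=h^\circ\cdot h'^\circ+\tfrac12h(u,u)h'(u,u),
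\]
where the dot refers to the Riemannian metric $g+2u\otimes u$. As $\sfm(u,u)=\frac12$, we have $\sfm^\circ=0$ and $\langle\sfm,h'\rangle=\frac14h'(u,u)$. At $\phi=0$, $\fp=0$, this inner product has constant coefficients in our coframe, and we take the components of $h$ to be orthonormal for it.

For a fiber vector $\phi'=(h',b')$, let $u'$ be the derivative of $u$ in the direction $\phi'$. Define the $\R^{13}$-valued operator $\cF$ by
\[
 \cF(\phi)\cdot\phi'=\langle\cF_1,h'\rangle+u'(\cF_2).
\]

\begin{lemma}\label{LemmaSym}
With the model operator $P_0=r^2\operatorname{diag}(L,\sfJ)$, one has
\[
 r^2\cF(\phi)=P_0\phi+B^{ij}(\phi,\fp)V_iV_j\phi+\cN(\phi,V\phi,\fp),\qquad(B^{ij})^T=B^{ji}.
\]
The functions $B^{ij}$ and $\cN$ are smooth in the displayed arguments near $0$, with values in $S^0$. At the origin, $B^{ij}$, $\cN$ and $\pa_{(\phi,V\phi)}\cN$ vanish. Moreover $\cN(0,0,\fp)$ is smooth in $\fp$ with values in $S^{-1}$.
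\end{lemma}

\begin{proof}
Differentiating $|u|^2=-1$ gives $u'(u)=\frac\eps2h'(u,u)$. Hence $\lambda$ drops out of $\cF\cdot\phi'$, since its coefficient is $2\eps\langle\sfm,h'\rangle-u'(u)=0$. The remaining second derivatives occur linearly. At a covector $k$, their symbol is the bilinear form
\begin{multline*}
 (\phi',\phi'')\mapsto|k|^2\langle h',h''\rangle+\tfrac12(k\wedge u')_{ij}(k\wedge u'')^{ij}\\
 -p\,\iota_u(k\wedge u')\cdot\iota_u(k\wedge u'')+\frac{1+q}{1+2c}(k\cdot u')(k\cdot u''),
\end{multline*}
with contractions by $g$. This form is symmetric, and depends on $\phi$ but not on its derivatives.

At $\fp=0$ we have $\cF_1=Lh$ and $\cF_2=\Box u-|\nabla u|^2u$, with $u$ independent of $h$. So $\cF(0)=0$ there, and the linearization of $r^2\cF$ is $P_0$. The symbolic bounds follow because $\cF$ is linear in second derivatives and quadratic in first derivatives of $\phi$ and of the background fields, and the background fields are constant modulo $S^{-1}$.
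\end{proof}

\subsection{Solution of the gauge-fixed system}

For $z\in Z$, let $R_-z=(2r^2\bar z,0)$, with trace reversal by $g_0$. Let $R_+\phi\in\R^4$ consist of the $H^0$ inner products of $h$ with a basis of the kernel in (S2).

\begin{lemma}
With these choices, $\cP_0$ is injective on $H^\infty\oplus Z$.
\end{lemma}

\begin{proof}
Suppose $\cP_0(\phi,z)=0$. Then $b=0$ by Lemma~\ref{LemmaJacobi}. Moreover $D_{g_0}\Ein(h)=\cK\dot\Upsilon+z$, where $\dot\Upsilon$ is the linearization of $\Upsilon$. Linearizing \eqref{EqNoether1} and \eqref{EqNoether2} for the vacuum equations shows that $D_{g_0}\Ein(h)$ has no divergence and no fluxes. (For $\flux_{V_j}$, first average $h$ over the flow of $V_j$, which leaves this flux unchanged.) Lemma~\ref{LemmaFlux} gives $z=0$. Then $h$ lies in $\ker L$ and is orthogonal to it, so $h=0$.
\end{proof}

\begin{prop}\label{PropSolve}
For small $\fp$, the system
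\begin{equation}\label{EqReduced}
 r^2\cF(\phi)+R_-z=0,\qquad R_+\phi=0
\end{equation}
has a solution $(\phi,z)\in H^\infty\oplus Z$ which depends smoothly on $\fp$ and vanishes at $\fp=0$. It is axisymmetric, and $O(3)$-invariant if $a=0$. The reflection $\varphi\mapsto-\varphi$ interchanges the solutions for $a$ and $-a$. If $\eps=0$, then $h=0$.
\end{prop}

\begin{proof}
Put $Q_\phi=B^{ij}(\phi,\fp)V_iV_j$, and write $\cN(\phi)$ for $\cN(\phi,V\phi,\fp)$. Starting from $\phi_0=0$, use Proposition~\ref{PropLinear} to solve
\[
 \cP_{Q_{\phi_n}}(\phi_{n+1},z_{n+1})=(-\cN(\phi_n),0).
\]
For small $\phi$, Lemma~\ref{LemmaSym} gives $\|\cN(\phi)\|_{k_0+1}\lesssim|\fp|+\|\phi\|_{k_0+2}^2$. By \eqref{EqEst0}, the iteration is well defined for small $\fp$, and $\|\phi_n\|_{k_0+2}+|z_n|\lesssim|\fp|$. Applied to the difference of consecutive iterates, $\cP_{Q_{\phi_n}}$ gives
\[
 \bigl((Q_{\phi_{n-1}}-Q_{\phi_n})\phi_n+\cN(\phi_{n-1})-\cN(\phi_n),\ 0\bigr),
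\]
whose $H^{k_0}$ norm is $\lesssim|\fp|\,\|\phi_n-\phi_{n-1}\|_{k_0+1}$. So the iterates converge in $H^{k_0+1}\oplus Z$ to a solution. The same estimate gives uniqueness among smooth solutions which are small in $H^{k_0+2}$.

Suppose now that the $\phi_n$ are bounded in $H^k$ for some $k\geq k_0+2$. Then $|Q_{\phi_n}|_k$ and $\|\cN(\phi_n)\|_{k-1}$ are bounded. In $V_0^k\cN(\phi_n)$, the only term with $k+1$ derivatives of $\phi_n$ is $\pa_{V\phi}\cN\cdot VV_0^k\phi_n$, and $|\pa_{V\phi}\cN|\leq\frac12$ for small $\fp$. The other terms are bounded in $L^2(Y)$ by the Sobolev product estimates. Hence \eqref{EqEst1} gives
\[
 [\phi_{n+1}]_k\leq\tfrac12[\phi_n]_k+C_k.
\]
By \eqref{EqEst2}, the $\phi_n$ are bounded in $H^{k+1}$. By induction, $\phi$ is bounded in every $H^k$, uniformly in $\fp$.

The difference of the solutions for $\fp$ and $\fp'$ solves a linear equation $\cP_Q(\cdot)=O(|\fp-\fp'|)$ in $H^\infty$. Here $Q$ is $Q_\phi$ plus lower order terms, $|Q|_{k_0}$ is small, and every $|Q|_k$ is bounded. By \eqref{EqEst0}, the solution is Lipschitz in $\fp$ in each $H^k$. Applying \eqref{EqEst0} again shows that the difference quotients converge to the solution of the linearized equation. Repeating this gives smoothness in $\fp$.

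The construction is $O(3)$-equivariant, so the symmetries follow from those of $g_a$ by uniqueness. If $\eps=0$, then $u$ and $\cF_2$ do not depend on $h$, and $\cF_1$ is linear in $h$. So $((0,b),0)$ is also a solution, and uniqueness gives $h=0$.
\end{proof}

\subsection{Recovering the field equations}

\begin{prop}\label{PropTrue}
For small $\fp$ with $\eps\neq0$, we have $W=0$ and $z=0$, and $(g,u)$ solves the Einstein--aether equations. Moreover $g-\underline g\in S^{-1}$ and $u+dt\in S^{-1}$. For $\eps=p=q=0$, the aether solves \eqref{EqTest} on the Kerr metric $g_a$.
\end{prop}

\begin{proof}
Test \eqref{EqReduced} against $\phi'=(0,b')$. The corresponding $u'$ span $u^\perp$, so $\cF_2=0$. If $\eps=0$, then $g=g_a$ and $W=0$, which proves the last claim. In general, testing also against $(h',0)$ gives
\[
 \eps^2\cE=-c\,\nabla w,\qquad E=\cK W+\mathsf S\hat z,\qquad\hat z=\eps z,
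\]
where $\mathsf S$ is a bundle map with $\mathsf S-\operatorname{id}=O(|\fp|)$ in $S^0$. We regard $(g,u)$ as fixed. Then \eqref{EqNoether1} is a linear equation for $(W,\hat z)$:
\[
 2\dv(\cK W+\mathsf S\hat z)+2c\,u\,\Box w-2c\,F(\cdot,\nabla w)=0.
\]
Its principal part is $\bigl(\operatorname{id}+\frac{2c}{1+2c}u\otimes u\bigr)\Box W$. After multiplication by the inverse matrix, the principal part is scalar.

Apply Proposition~\ref{PropLinear} to the Schwarzschild problem
\[
 \cP'_0(W,\hat z)=\bigl(2r^2\dv(\cK W+\hat z),\ (\flux_K(\cK W+\hat z))_K\bigr),
\]
which is injective by Lemma~\ref{LemmaFlux}. The fluxes for $\pa_t$ and $V_3=\pa_\varphi$ are controlled by \eqref{EqNoether2}, and those for $V_1,V_2$ vanish by axisymmetry. We obtain an admissible $Q$ with $|Q|_{k_0}\lesssim|\fp|$ and
\[
 \|\cP'_Q(W,\hat z)\|_{k_0}\lesssim|\fp|\bigl(\|W\|_2+|\hat z|\bigr).
\]
For small $\fp$, \eqref{EqEst0} forces $W=0$ and $\hat z=0$. Thus $E=0$ and $\cE=0$.

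It remains to improve $\phi\in S^{-3/4}$ to $\phi\in S^{-1}$. The Cartesian components of $g_a$ and of our coframe equal constants plus $\mathfrak b+S^{-2}$, with $\mathfrak b$ homogeneous of degree $-1$. So $\cF(\phi)=0$ reads
\[
 A(\pa)\phi-A_1(\pa)\mathfrak b\in S^{-7/2},
\]
where $A,A_1$ are homogeneous of order $2$ with constant coefficients, and $A$ is close to the Euclidean Laplacian. The Fourier transform gives a solution of $A(\pa)\phi_*=A_1(\pa)\mathfrak b$ which is homogeneous of degree $-1$ and smooth away from $0$. Cut off $\phi-\phi_*$ to large $r$. By Liouville's theorem, the result is the convolution of the fundamental solution of $A(\pa)$ with an element of $S^{-7/2}$, so it is $O(r^{-1})$. Elliptic estimates on dyadic annuli give the derivative bounds.
\end{proof}

\section{Geometry of the horizons}\label{SecHorizon}

In \S\S\ref{SubsecExpand} and \ref{SubsecSigns} we set $\eps=p=q=0$, so that $u$ solves \eqref{EqTest} on $g_a$.

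\subsection{Expansion to second order in the spin}\label{SubsecExpand}

In $r>1$ we use Carter's orthonormal coframe
\begin{gather*}
 e^0=\frac{\sqrt{\mu_a}}\rho(dv-aS^2d\varphi)-e^1,\qquad e^1=\frac\rho{\sqrt{\mu_a}}dr,\\
 e^2=\rho\,d\vt,\qquad e^3=\frac S\rho\bigl((r^2+a^2)d\varphi-a\,dv\bigr).
\end{gather*}
Its connection forms, defined by $\nabla e_j=\omega^i{}_je_i$, are
\begin{align*}
 \rho^3\omega^1{}_0&=\rho^3\pa_r(\sqrt{\mu_a}/\rho)\,e^0-arS\,e^3,&
 \rho^3\omega^2{}_1&=a^2SC\,e^1+r\sqrt{\mu_a}\,e^2,\\
 \rho^3\omega^2{}_0&=-a^2SC\,e^0-a\sqrt{\mu_a}\,C\,e^3,&
 \rho^3\omega^3{}_1&=arS\,e^0+r\sqrt{\mu_a}\,e^3,\\
 \rho^3\omega^3{}_0&=-arS\,e^1+a\sqrt{\mu_a}\,C\,e^2,&
 \rho^3\omega^3{}_2&=a\sqrt{\mu_a}\,C\,e^0+(r^2+a^2)\tfrac CS\,e^3.
\end{align*}
Write the aether, as a vector field, in the form
\[
 u=U(\cosh\Psi\,e_0+\sinh\Psi\,e_1)+u_2e_2+u_3e_3,\qquad U=(1+u_2^2+u_3^2)^{1/2}.
\]
Evaluating $e^0+e^1$ on $u$ shows that $e^\Psi/\sqrt{\mu_a}$ is smooth and positive up to $r=1$. We regard $(u_2,u_3)$ as a vector field on $\Sph^2$. Then $(\Psi-\psi,u_2,u_3)$ is smooth in $a$ with values in $S^{-3/4}$ on $r\geq1$. By the reflection symmetry, $\Psi$ and $u_2$ are even in $a$, and $u_3$ is odd.

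For $j=2,3$, put
\[
 \varpi_j=\cosh\Psi\,\omega^j{}_0+\sinh\Psi\,\omega^j{}_1,\qquad\tilde\varpi_j=\sinh\Psi\,\omega^j{}_0+\cosh\Psi\,\omega^j{}_1.
\]
The aether is critical for the integral against $dr\,d\Omega$ of $\rho^2|\nabla u|^2$, where
\begin{equation}\label{EqLag}
\begin{split}
 |\nabla u|^2&=-|dU+u_2\varpi_2+u_3\varpi_3|^2+|U(d\Psi+\omega^1{}_0)-u_2\tilde\varpi_2-u_3\tilde\varpi_3|^2\\
 &\quad+|du_2+U\varpi_2-u_3\,\omega^3{}_2|^2+|du_3+U\varpi_3+u_2\,\omega^3{}_2|^2.
\end{split}
\end{equation}
At each order in $a$, half of the Euler--Lagrange expression is \eqref{EqJacobi} plus a source. By Lemma~\ref{LemmaJacobi}, the solution contains only those spherical harmonics which occur in the source.

\emph{First order.} The part of $\rho^2|\nabla u|^2$ which is linear in $a$ and in $u_3$ is
\[
 2aS\bigl((N'+xN)u_3-N\pa_ru_3\bigr)+2axN\,\tfrac CS\,\pa_\vt(Su_3).
\]
After integration by parts, this is $4aSx(rN)'u_3$. Since $N^2+\beta^2+\nu=f+\Lambda$, we obtain $u_3=-a\gamma(r)S+O(a^3)$, where
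\begin{equation}\label{EqGamma}
 \sfH\gamma=2x(rN)',\qquad\sfH:=-\pa_r\mu\pa_r+2-x+\Lambda.
\end{equation}

\emph{Second order.} Insert $u_3=-a\gamma S$ into \eqref{EqLag}. In the coefficient of $a^2$, we may drop terms independent of $(\Psi,u_2)$ and terms quadratic in $(\Psi_\vt,u_2)$. We also drop the terms coming from $\mu_a-\mu$, which only give a spherically symmetric source. For the moment, let $N=\sqrt f\cosh\Psi$ and $\beta=-\sqrt f\sinh\Psi$. The remaining terms without $u_2$ are $a^2$ times
\begin{multline*}
 S^2\bigl(\gamma^2(\mu\Psi_r^2+N^2+\beta^2)-2\gamma(N_r+xN)+2\gamma'N\bigr)\\
 +2C^2(\gamma-xN)^2-4C^2x^2\beta^2+2SC\,x\gamma N_\vt.
\end{multline*}
Since $\pa_\Psi N=-\beta$ and $\pa_\Psi\beta=-N$, half of their variation at $\Psi=\psi$ is
\begin{multline*}
 -S^2\bigl((\gamma^2I)'+2\gamma^2N\beta+\beta(2\gamma'-x\gamma)\bigr)\\
 +2C^2x\beta(\gamma-xN)+4C^2x^2N\beta+(3C^2-1)x\gamma\beta.
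\end{multline*}
By \eqref{EqStatic}, this equals $-C^2\Sigma_1$ plus a function of $r$, where
\[
 \Sigma_1=-2\beta(x^2N+2x\gamma)-2(\beta+I\gamma)\gamma'.
\]
To the same accuracy, the terms of $\rho^2|\nabla u|^2$ which are linear in $u_2$ are
\[
 -\frac{2Ur^2\beta}{\rho^2S}\pa_\vt(Su_2)-2N\Psi_\vt u_2+2a^2SC\bigl((\beta\gamma^2+x^2\beta+x\beta')u_2-x\beta\,\pa_ru_2\bigr).
\]
After integration by parts, they become $-4N\Psi_\vt u_2+2a^2SC\,\Sigma_2u_2$, where
\[
 \Sigma_2=2(\beta\gamma^2+x^2\beta+x\beta')=2\beta(\gamma^2-x^2)+2x^3(r^2\beta)'.
\]
The term $-4N\Psi_\vt u_2$ is already accounted for in \eqref{EqJacobi}. We conclude that
\[
 \Psi=\psi+a^2\bigl(\xi_0(r)+\xi(r)C^2\bigr)+O(a^4),\qquad u_2=-a^2\zeta(r)SC+O(a^4),
\]
where $\xi$ and $\zeta$ are smooth on $[1,\infty)$, tend to $0$ at infinity, and solve
\begin{equation}\label{EqQuad}
\begin{split}
 -(\mu\xi')'+(6+2N^2+2\beta^2)\xi-6N\zeta&=\Sigma_1,\\
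 -(\mu\zeta')'+(5+N^2+\beta^2+\nu)\zeta-4N\xi&=\Sigma_2.
\end{split}
\end{equation}

From now on, let $K=\pa_t+\frac a{1+a^2}\pa_\varphi$ be the generator of the Kerr horizon, and let $\Phi=u(K)$. As $r\to1$, the vector $\rho\sqrt{\mu_a}\,e_0/(1+a^2)$ tends to $K$. So on the horizon, $\Phi$ is the limit of $-\rho U\sqrt{\mu_a}\,e^{-\Psi}/(2+2a^2)$. This gives
\begin{equation}\label{EqPhi}
\begin{gathered}
 \Phi|_{r=1}=-N(1)\bigl(1+a^2(\mathrm{const}-n_0C^2)\bigr)+O(a^4),\\
 n_0:=\xi(1)+\tfrac12\bigl(\gamma(1)^2-1\bigr).
\end{gathered}
\end{equation}

\subsection{The sign of the quadrupole}\label{SubsecSigns}

\begin{prop}\label{PropSigns}
We have $n_0>0$ and $2N(1)(1+2n_0)+\zeta(1)>0$.
\end{prop}

\begin{proof}
We use Lemma~\ref{LemmaStatic} throughout. At a minimum of a smooth function on $[1,\infty)$, its image under $-\pa_r\mu\pa_r$ is non-positive. This includes a minimum at $r=1$, where the operator equals $-\pa_r$. Since $2-x+\Lambda>0$, a decaying function with positive image under $\sfH$ is positive.

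Now $\sfH x=(2+\Lambda)x$. So \eqref{EqGamma} gives $\sfH(\gamma-x)>0$, and also $\sfH(\frac74x-\gamma)\geq(\frac{21}8-\frac{41}{16})x>0$. Thus $\eta:=\gamma-x$ is positive, and $\eta_1:=\eta(1)\leq\frac34$. In particular $\Sigma_2\geq0$. Furthermore,
\[
 \bigl(\mu(r\eta'-\eta)\bigr)'=r(\Lambda\eta-\sfH\eta)<0.
\]
Hence $\eta'\leq x\eta$ and $x\eta\leq\eta_1$. Inserting $\gamma=x+\eta$ and $\gamma'\leq x(\eta-x)$ into $\Sigma_1$ gives
\[
 \tfrac12\Sigma_1\geq x^3\bigl(I-r\beta(1+N)\bigr)-3\beta x\eta-Ix\eta^2\geq-\tfrac32\eta_1-\eta_1^2.
\]
That is, $\Sigma_1\geq-4M$ with $M=\frac34\eta_1+\frac12\eta_1^2$.

We claim that $\min(\xi,\frac32\zeta)\geq-M$. Otherwise this function attains a minimum $m<-M$. If $\xi=m$ at the minimum point, the first equation of \eqref{EqQuad} gives
\[
 \Sigma_1\leq\bigl(4+2(1-N)^2+2\beta^2\bigr)m<-4M,
\]
a contradiction. If $\frac32\zeta=m$ there, the second equation gives
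\[
 \Sigma_2\leq\tfrac23\bigl((1-N)(5-N)+\beta^2+\nu\bigr)m<0,
\]
because $(1-N)(5-N)\geq x$ and $\nu\geq-x/2$. This is again a contradiction, and the claim follows.

Therefore $n_0\geq-M+\eta_1+\frac12\eta_1^2=\frac14\eta_1>0$. Using $N(1)\geq\frac14$ and $\zeta(1)\geq-\frac23M$, we also get
\[
 2N(1)(1+2n_0)+\zeta(1)\geq\tfrac12-\tfrac14\eta_1-\tfrac13\eta_1^2\geq\tfrac18.\qedhere
\]
\end{proof}

\subsection{Ricci curvature at the pole}

We return to general small $\fp$. For small $\vs\in\R$, put $g^\vs=g+\vs\,u\otimes u$. The squared length of $dr$ for $g^\vs$ is uniformly $C^1$-close to $f$. It therefore has exactly one zero $o$ on the half-axis $\{t=0,\,\vt=0\}$, and $o$ depends smoothly on $(\fp,\vs)$. By axisymmetry, the gradient of $r$ at $o$ is a multiple of $\pa_t$. Define
\[
 \varrho(\fp,\vs)=\Ric(g^\vs)(\pa_t,\pa_t)|_o.
\]

\begin{prop}\label{PropRicci}
We have $\varrho=a^2(\eps^2\tau_1-\vs\tau_2)$, where $\tau_1$ and $\tau_2$ are smooth positive functions of $(\fp,\vs)$ near $0$.
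\end{prop}

\begin{proof}
The function $\varrho$ is smooth and even in $a$. If $a=0$, then by spherical symmetry the level set of $r$ through $o$ is a Killing horizon for $\pa_t$, so $\varrho=0$ by Raychaudhuri's equation. Since $\pa_t$ is null at $o$, the field equations give $\varrho(\fp,0)=\eps^2T(\pa_t,\pa_t)|_o$. This yields the factorization. It remains to compute $\tau_1(0)$ and $\tau_2(0)$. For this we may take $\eps=p=q=0$. Then $g=g_a$, the point $o$ is the pole of the Kerr horizon, and $\nabla r=K=\pa_t$ at $o$. Let $\kappa=\mu_a'(1)/(2+2a^2)$ be the surface gravity.

\emph{Computation of $\tau_1$.} Since $K$ preserves $u$, we have $\iota_KF=-d\Phi$ and $K\Theta=0$. At $o$, the covector $d\Phi$ is a multiple of $dr$, hence null. So $T(K,K)=\lambda\Phi^2$ there. Contracting the aether equation with $K$ gives
\[
 \lambda\Phi=\Box\Phi-F^{ij}\nabla_iK_j.
\]
At $o$, axisymmetry and $K^\flat\wedge dK^\flat=0$ imply $dK^\flat=2\kappa\,dv\wedge dr$. Hence $F^{ij}\nabla_iK_j=2\kappa\,\pa_r\Phi$, while $\Box\Phi=2\kappa\,\pa_r\Phi+\rho^{-2}\Delta\Phi$. By \eqref{EqPhi},
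\[
 T(K,K)|_o=\rho^{-2}\Phi\,\Delta\Phi=4a^2N(1)^2n_0+O(a^4).
\]
Thus $\tau_1(0)=4N(1)^2n_0>0$ by Proposition~\ref{PropSigns}.

\emph{Computation of $\tau_2$.} For each metric $g^\vs$, the identity $\Ric_{ij}K^j=\nabla_j\nabla_iK^j$ reads
\[
 \Ric(\nabla r,K)=\frac1{2\sqrt{|\det g^\vs|}}\,\pa_\vt\Bigl(\sqrt{|\det g^\vs|}\;\Xi\Bigr),\qquad\Xi=dK^\flat(\nabla r,\nabla\vt).
\]
We differentiate at $\vs=0$ and $r=1$. There $\nabla r=\chi K$ with $\chi=(1+a^2)/\rho^2$, and
\[
 \iota_KdK^\flat=2\kappa K^\flat,\qquad\iota_{\pa_\vt}dK^\flat=\pa_\vt(\chi^{-1})\,dr,\qquad\Xi=0.
\]
The $\vs$-derivatives of $K^\flat$, $\nabla r$ and $\nabla\vt$ are $\Phi u$, $-\chi\Phi u$ and $-\rho^{-1}u_2u$. Since $\iota_Kd(\Phi u)=-d(\Phi^2)$, we find
\begin{align*}
 \pa_\vs\Xi&=-\rho^{-2}\bigl(\pa_\vt(\chi\Phi^2)+2\kappa\chi\Phi\,\rho u_2\bigr)\\
 &=-a^2SC\,N(1)\bigl(2N(1)(1+2n_0)+\zeta(1)\bigr)+O(a^4).
\end{align*}
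As $g_a$ is Ricci-flat, the variations of $o$ and of the arguments of $\Ric$ do not contribute to $\pa_\vs\varrho$. Also $(2S)^{-1}\pa_\vt(S^2C)=1$ at $\vt=0$. Therefore
\[
 \tau_2(0)=N(1)\bigl(2N(1)(1+2n_0)+\zeta(1)\bigr),
\]
which is positive by Proposition~\ref{PropSigns}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}\label{SubsecProof}

We reduce to $c_\sigma=0$ by Foster's field redefinition \cite{Fos}, see also \cite{Jac14}. It states that $(g+c_\sigma u\otimes u,\ \sqrt{1-c_\sigma}\,u)$ solves the equations of \eqref{EqAction} if $(g,u)$ solves those with couplings
\[
 \tilde c_\sigma=0,\qquad\tilde c_a=c_a,\qquad\tilde c_\omega=c_\omega+c_\sigma(1-c_\omega),\qquad\tilde c_\theta=\frac{c_\theta+2c_\sigma}{1-c_\sigma}.
\]
Under \eqref{EqCone}, these couplings have the form \eqref{EqParam} with $\eps^2=c_a(1+O(\delta))$ and $p,q=O(\delta)$. Let $(g,u)$ be the solution from Proposition~\ref{PropTrue}. We apply the redefinition, and take $\sqrt{1-c_\sigma}\,t$ as the new time coordinate.

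The result is smooth and has the stated decay. Since $h=O(\eps)$ by Proposition~\ref{PropSolve}, the new metric differs from $g_a$ by $O(\eps^2+|c_\sigma|)=O(c_a)$ in $S^{-3/4}$, and so does its derivative in $a$. Its Komar angular momentum vanishes at $a=0$, and therefore equals $aM_a(1+O(c_a))$. This proves (1).

Up to the rescaling of $t$, the four metrics in (2) are $g^\vs$ with
\[
 \vs=c_\sigma\qquad\text{or}\qquad\vs=c_\sigma+(1-s_j^2)(1-c_\sigma).
\]
In all cases $\vs=O(\delta)$, so these metrics are uniformly close to $g_0$. Thus $dr$ is timelike in $y\leq-d/2$, and $r$ decreases along future causal curves there. In $y\geq d/2$, the vector field $\pa_t$ is uniformly timelike, so every point of this region can signal to infinity. This proves (2), and shows that each event horizon meets the half-axis $\{t=0,\,\vt=0\}$.

Suppose that the event horizon of $g^\vs$ is a Killing horizon. It is then a smooth null hypersurface invariant under $\pa_t$ and $\pa_\varphi$. Where it meets the half-axis, its conormal is rotation invariant and annihilates $\pa_t$, so it is a multiple of $dr$. This point is therefore $o$, and the null generator there is $\pa_t$. A Killing horizon has no expansion or shear, so Raychaudhuri's equation gives $\varrho(\fp,\vs)=0$. But the metrics in (3) have $\vs\leq c_\sigma\leq2\delta\eps^2$. For small $\delta$ and $a\neq0$, Proposition~\ref{PropRicci} then gives $\varrho>0$. This contradiction proves (3). \qed

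\appendix

\section{Red-shift estimates for symmetric systems}\label{SecApp}

We prove Proposition~\ref{PropLinear}. The estimates use the gain from commuting with a vector field transversal to the horizon, due to Dafermos and Rodnianski \cite{DR}; compare the radial point estimates of \cite{Vasy}. In this appendix, $C$ denotes constants independent of $k$.

Let $J=J_n$ be the composition of $e^{\Delta/n}$ with convolution in $y$ by an even, non-negative mollifier supported in $|y|\leq1/n<d/4$. It is self-adjoint, has norm at most $1$, and commutes with all $V_i$.

\begin{lemma}\label{LemmaRed}
Let $P=P_0+Q+J\tilde QJ$, where $P_0$ is a model operator, $Q$ and $\tilde Q=\tilde B^{ij}V_iV_j$ are admissible, and $\tilde B^{ij}$ is supported in $|y|\leq3d/4$. There exist $\delta_1>0$ and $k_1\geq4$ with the following property. If the coefficients of $Q$ and $\tilde Q$ have $C^1$ norm at most $\delta_1$, then \eqref{EqEst1} and \eqref{EqEst2} hold for all $k\geq k_1$ and $\phi\in H^\infty$. The constants $C_k$ depend on a bound for $|Q|_k+|\tilde Q|_k$, but not on $n$.
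\end{lemma}

\begin{proof}
Write $\cR=\|P\phi\|_{k-1}+\|\phi\|_k$, and let $\|\cdot\|$ be the norm of $L^2(Y)$. For $\psi=V^\alpha\phi$ with $|\alpha|=k-1$, the Sobolev product estimates give
\[
 \|P\psi\|_0+\|\psi\|_1\leq C_k\cR.
\]
In $y\geq d$, the operator $P$ is differential, and uniformly elliptic if $\delta_1$ is small. So the $H^{k+1}$ norm of $\phi$ in $y\geq2d$ is at most $C_k\cR$.

On $Y$, expansion into spherical harmonics and interpolation in $y$ give
\[
 \|V^2\psi\|\leq C\bigl(\|V_0^2\psi\|+\|\Delta\psi\|+\|\psi\|_1\bigr).
\]
The equation gives $\|\Delta\psi\|\leq C\|V_0^2\psi\|+C\delta_1\|V^2\psi\|+C_k\cR$. Hence, for small $\delta_1$,
\begin{equation}\label{EqAngular}
 \|V^2\psi\|\leq C\|V_0^2\psi\|+C_k\cR.
\end{equation}
Induction on the number of angular derivatives now proves \eqref{EqEst2}.

Next, let $w=V_0^k\phi$. Since $V_0f=x$, Leibniz' rule gives
\[
 V_0^kP\phi=fV_0^2w+kxV_0w+\Delta w+B^{ij}V_iV_jw+J\tilde QJw+\mathrm{Err}.
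\]
The error consists of the first order part of $P$ applied to $w$, of $k$ terms in which one derivative falls on $B^{ij}$ or $\tilde B^{ij}$, and of terms with at most $k$ derivatives of $\phi$. By \eqref{EqAngular} with $\psi=V_0^{k-1}\phi$,
\[
 \|Vw\|\leq C\|V_0w\|+C_k\cR,\qquad\|\mathrm{Err}\|\leq C(1+k\delta_1)\|V_0w\|+C_k\cR.
\]
Take a cutoff $\chi(y)\in[0,1]$ which equals $1$ for $y\leq2d$ and vanishes near $3d$, and pair with $\chi V_0w$. Terms supported in $y\geq2d$ are $O(C_k\cR^2)$. Modulo these, the first three terms contribute
\[
 \bigl(k-\tfrac12\bigr)\int_Yx|V_0w|^2+\tfrac12\int_{y=-d}\bigl(|f|\,|V_0w|^2+|\nabla_Sw|^2\bigr),
\]
because $f<0$ at $y=-d$. For the fourth term, we use $(B^{ij})^T=B^{ji}$ and $[V_0,V_i]=0$ to write
\[
 B^{ij}V_iV_jw\cdot V_0w=V_i(B^{ij}V_jw\cdot V_0w)-\tfrac12V_0(B^{ij}V_jw\cdot V_iw)+O(\delta_1|Vw|^2).
\]
The resulting boundary term is absorbed by the positive one above. The same identity, applied to $\tilde B^{ij}$ and $Jw$, bounds the contribution of the fifth term by $C\delta_1\|Vw\|^2$. Altogether,
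\[
 k\|V_0w\|^2\leq C\|V_0^kP\phi\|\,\|V_0w\|+C(1+k\delta_1)\|V_0w\|^2+C_k\cR\bigl(\cR+\|V_0w\|\bigr).
\]
Choose $\delta_1$ small and $k_1$ large in terms of $C$. Then $\|Vw\|\leq Ck^{-1}\|V_0^kP\phi\|+C_k\cR$, which implies \eqref{EqEst1} after increasing $k_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLinear}]
By (S0), $H^\infty$ is dense in $\cX^{k+1}$. So Lemma~\ref{LemmaRed} extends to $\phi\in\cX^{k+1}$ whenever $P\colon\cX^{k+1}\to H^k$ is bounded.

\emph{The unperturbed problem.} For $P=\Box_0+\tau R$ with $0\leq\tau\leq1$, the lemma and (S0) give
\[
 \|\phi\|_{k+1}\lesssim\|P\phi\|_k+\|\Box_0\phi\|_{k-1}\lesssim\|P\phi\|_k+\|R\phi\|_{k-1}.
\]
The map $R\colon H^{k+1}\to H^{k-1}$ is compact, since its coefficients decay. So these operators form a continuous semi-Fredholm family on $\cX^{k+1}$, of index $0$ by (S0). Hence $\cP_0$ has index $0$ on $\cX^{k+1}\oplus Z$ for all $k\geq k_1$. The dimension of its kernel is non-increasing in $k$, and that of its cokernel is non-decreasing, so both are constant. The kernel thus lies in $H^\infty\oplus Z$, and $\cP_0$ is invertible for every $k\geq k_1$.

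\emph{The estimate.} Let $k_0=k_1+1$, and let $P$ be as in Lemma~\ref{LemmaRed}, with corresponding problem $\cP$. Invertibility of $\cP_0$ for $k=k_1$ gives
\[
 \|\phi\|_{k_0}+|z|\lesssim\|\cP(\phi,z)\|_{k_1}+\bigl(|Q|_{k_0}+|\tilde Q|_{k_0}\bigr)\|\phi\|_{k_0+1}.
\]
Insert this into \eqref{EqEst1} and \eqref{EqEst2}, and absorb the last term. This proves \eqref{EqEst0} for $k=k_0$, and induction proves it for larger $k$. In particular, $\cP_Q$ is injective.

\emph{Solvability.} The operator $Q$ is not bounded on $\cX^{k+1}$, so we regularize it. To keep the regularization away from the boundary, we first modify the problem in an added region behind the horizon, a device also used in \cite{Vasy,HV}.

Let $X'=\{y\geq-2d\}$. Extend the right hand side, $R_-$ and $Q$ to $X'$ by Seeley's extension operator in $y$, arranging that $Q=0$ for $y\leq-3d/2$. Define $R_+$ by restriction to $X$. The problem $\cP_0$ is still injective on $X'$, because $P_0$ is a wave operator with time function $y$ in $y<0$. So the preceding steps apply on $X'$, with $2d$ in place of $d$; we choose $k_0$ and $\delta_0$ to suit both domains.

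Split $Q=\tilde Q+\hat Q$ by a cutoff in $y$, so that $\tilde Q=\tilde B^{ij}V_iV_j$ is supported in $|y|\leq3d/2$ and the second order part of $\hat Q$ is supported in $y\geq d$. Put $Q_n=J_n\tilde QJ_n+\hat Q$. This operator is bounded $\cX^{k+1}\to H^k$, since $J_n$ is smoothing and $\Box_0$ is uniformly elliptic in $y\geq d/2$. The estimate \eqref{EqEst0} holds for $P_0+\tau Q_n$, uniformly in $\tau\in[0,1]$ and $n$. By the method of continuity, $\cP_{Q_n}$ is invertible for every $k\geq k_0$. For data in $H^\infty\oplus\R^m$, the solutions are bounded in every $H^k$, uniformly in $n$. A subsequential limit, restricted to $X$, solves the equation for $\cP_Q$.
\end{proof}

\end{document}
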